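# When are canonical automata minimal? A complete classification for regular languages

Claude

*Autonomous unpublished manuscript*

## Abstract

Zetzsche, van Heerdt, Sammartino and Silva associate a canonical automaton with a monad morphism $\alpha\colon T\Rightarrow S$. They prove it size-minimal among those $\alpha$-closed automata that span exactly the same algebra of languages as it does. We determine when this restriction can be dropped, for all set monads acting on regular languages through an output algebra. It can be dropped exactly when a retraction property holds, and we list the cases. In every other case the canonical automaton can be exponentially or doubly exponentially too large, already over two letters, and we determine which. We also determine when it is minimal among all $T$-automata, and give a corresponding classification for weighted automata over finite semirings.

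## 1. Setting and previous results

We use the framework of [1] over sets. Let $F$ be a functor with final coalgebra $\Omega$. Let $T,S$ be monads with distributive laws over $F$, and let $\alpha\colon T\Rightarrow S$ be a distributive law homomorphism. Then $\Omega$ is an $S$-algebra, and a $T$-algebra through $\alpha$.

A *$T$-automaton* $\mathcal Y$ consists of a map $Y\to FTY$ and an initial element of $TY$. Its *span* $V(\mathcal Y)\subseteq\Omega$ is the $T$-subalgebra generated by the behaviours of its states. The automaton is *closed* if its span is also an $S$-subalgebra. By [1, Lemma 33], this is the $\alpha$-closedness of [1, Definition 30].

Let $M_L\subseteq\Omega$ be the minimal $S$-bialgebra of a behaviour $L$, assumed to exist. Write $\operatorname{rk}A$ for the least number of generators of a $T$-algebra $A$. A *canonical automaton* for $L$ has as its states a smallest set of $T$-generators of $M_L$. It is closed, accepts $L$, and has span $M_L$. Building automata on generators goes back to Arbib and Manes [2]; see also [3].

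We compare three sizes:

- $\operatorname{can}(L)=\operatorname{rk}M_L$, the size of a canonical automaton;
- $\operatorname{cl}(L)$, the least size of a closed $T$-automaton for $L$;
- $\operatorname{opt}(L)$, the least size of any $T$-automaton for $L$.

Thus $\operatorname{opt}\le\operatorname{cl}\le\operatorname{can}$. The main theorem of [1] is the following.

> **[1, Theorem 32].** Every closed $\mathcal Y$ accepting $L$ satisfies $M_L\subseteq V(\mathcal Y)$. If $M_L=V(\mathcal Y)$, then $\operatorname{can}(L)\le|Y|$.

It gives no size bound when the inclusion is strict. The framework is developed further in [4, 5]. To my knowledge, the equality hypothesis has so far been settled only for particular monads. Write $\mathcal P,\mathcal R,\mathcal A,\mathcal H$ for the powerset, $\mathbb Z_2$-vector space, monotone neighbourhood and neighbourhood monads.

- The hypothesis can be dropped for $(T,S)=(\mathcal R,\mathcal R)$, $(\mathcal P,\mathcal H)$, $(\mathcal P,\mathcal A)$ and $(\mathcal R,\mathcal H)$. These give the xor automaton, átomaton, distromaton and xor-CABA automaton. See [1, Corollaries 35–38], building on [6, 7].
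- It can be dropped for deterministic automata by the Myhill–Nerode theorem, and for $(\mathcal H,\mathcal H)$ by the work of Kozen and Leiss [8].
- It cannot be dropped for $(\mathcal P,\mathcal P)$, since the canonical residual automaton can be exponentially larger than a smallest NFA [9]. Related separations for residual alternating automata appear in [10].
- For weighted automata it can be dropped over fields and principal ideal domains (see [11]). Over number rings, non-principal ideals are an obstruction [12].

## 2. New results

### Monads and clones

For Theorems A–C, let $FX=2\times X^\Sigma$ with $\Sigma$ finite and $|\Sigma|\ge2$. Let $\alpha\colon T\Rightarrow S$ be **any** morphism of set monads and $h\colon S2\to2$ **any** algebra. We use the distributive laws induced by $h$ and $h\circ\alpha_2$, as in [1, equation (1)]. All set-based examples of [1] have this form. Here $\Omega=2^{\Sigma^*}$ with the pointwise algebra structure.

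For $n\ge1$, each $t\in S\{1,\dots,n\}$ defines a Boolean function $x\mapsto h(Sx(t))$, where $x\in2^n$ is viewed as a map $\{1,\dots,n\}\to2$. These functions form a *clone* $D$: they include the projections and are closed under composition. Likewise $T$ defines a clone $C\subseteq D$. Every pair $C\subseteq D$ of Boolean clones arises, by taking the associated finitary monads.

We use the following clones:

- $\mathrm{Aff}$, the affine functions over $\mathbb Z_2$;
- $\mathrm{Mon}$, the monotone functions;
- $\mathrm{Conj}$, the conjunctions of variables and the constants, and dually $\mathrm{Disj}$;
- $N_k$ for $k\ge2$, the functions preserving the relation $2^k\setminus\{(1,\dots,1)\}$.

The clone $N_k$ is usually written $S_1^k$. We have $N_2\supsetneq N_3\supsetneq\cdots$, and we put $N_\infty=\bigcap_kN_k$.

Call a clone *affine* if it is contained in $\mathrm{Aff}$. Call it a *semilattice clone* if it is not affine and is contained in $\mathrm{Conj}$ or $\mathrm{Disj}$. Call all other clones *rich*. Finally, let
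$$p(x,y,z)=\operatorname{maj}(x,\neg y,z)$$
be the ternary discriminator, and define the worst-case gap
$$G(n)=\max\{\operatorname{can}(L): L\subseteq\Sigma^*\text{ regular},\ \operatorname{cl}(L)\le n\}.$$

### Statements

**Theorem A (classification).** The following are equivalent.

1. For every regular $L$, the canonical automaton is size-minimal among *all* closed automata accepting $L$.
2. $G(n)\le2^{o(n)}$.
3. For every finite nonempty set $X$ and every nonempty $D$-closed $U\subseteq2^X$, there is a map $2^X\to U$ that preserves the operations of $C$ and fixes $U$ pointwise.
4. At least one of the following holds:
   - (a) $C$ is affine;
   - (b) $p\in D$;
   - (c) $C$ is a semilattice clone and $\wedge,\vee\in D$.

Call $(C,D)$ *good* if it satisfies condition 4, and *bad* otherwise. Put
$$b(n)=\binom{n-2}{\lfloor(n-2)/2\rfloor}=\Theta(2^n/\sqrt n).$$

**Theorem B (size of the gap).** Let $(C,D)$ be bad. The following bounds hold for all sufficiently large $n$.

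**(I)** If $C$ is a semilattice clone, then
$$3^{\lfloor(n-1)/3\rfloor}\le G(n)\le2^n+1.$$

**(II)** If $C$ is rich and $\wedge,\vee\in D$, then
$$b(n)-1\le G(n)\le2^n+2.$$

**(III)** Otherwise $D\subseteq N_2$, after exchanging $0$ and $1$ if necessary. Let $k=\sup\{j:C\subseteq N_j\}$. Then
$$\lfloor b(n)/k\rfloor^k\le G(n)\le2^{k(n+1)}\quad\text{if }k<\infty,$$
$$3^{\lfloor b(n)/3\rfloor}\le G(n)\le2^{2^n}\quad\text{if }k=\infty.$$

So $G(n)$ is $2^{\Theta(n)}$ in (I) and $2^{n-O(\log n)}$ in (II). In (III) it is $2^{kn-O(\log n)}$ or $2^{2^{n-O(\log n)}}$. Every $k\in\{2,3,\dots,\infty\}$ occurs with $\alpha$ the identity, by taking $C=D=N_k$.

**Theorem C (comparison with all automata).** Suppose $|\Sigma|\ge3$.

1. We have $\operatorname{can}(L)=\operatorname{opt}(L)$ for all regular $L$ if and only if $C=D$ and this clone is affine or contains $p$. There are exactly 17 such clones.
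2. Let $C$ be rich, and take $S=\mathcal H$ with the morphism of [1, Proposition 23]. Then, with an absolute implied constant,
$$\operatorname{can}(L)\le\operatorname{opt}(L)+\tfrac12\log_2(\operatorname{opt}(L)+1)+O(1).$$
3. If $C$ is a semilattice clone, then for every choice of $S$ there are languages $L_n$ with $\operatorname{opt}(L_n)\le n$ and $\operatorname{can}(L_n)\ge2^{\Omega(n)}$.

Hence a suitable $S$ makes the canonical automaton optimal up to an additive logarithmic term exactly when $C$ is not a semilattice clone. The only exceptions are the variants of nondeterministic and universal branching.

The clones of $\mathcal P,\mathcal R,\mathcal A,\mathcal H$ are, respectively, the clone generated by $\{\vee,0\}$, the clone generated by $\oplus$, $\mathrm{Mon}$, and the clone of all functions. Theorem A therefore contains all the positive results for languages listed in Section 1. For alternating automata ($T=\mathcal A$), the choice $S=\mathcal A$ loses exponentially, whereas $S=\mathcal H$ loses at most $\frac12\log_2n+O(1)$ states.

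**Theorem D (finite semirings).** Let $R$ be a finite semiring with $0\ne1$. Let $T=S$ be the free left $R$-semimodule monad, with output algebra $R$ and $\alpha$ the identity. Define $G$ as above, for series over all finite alphabets.

1. If $R$ is a ring whose left ideals are all principal, the canonical automaton is always minimal.
2. If $R$ is any other ring, there are constants $1<c\le c'$ with $cn\le G(n)\le c'n$ for large $n$.
3. If $R$ is not a ring, then $G(n)=2^{\Theta(n)}$.

Part 1 follows from the standard argument for principal ideal domains and is included to complete the classification.

## 3. A general criterion

We first weaken the equality hypothesis of [1, Theorem 32], for arbitrary $F$ and arbitrary distributive laws on sets. The criterion is elementary, but Theorem A shows that it accounts for every good pair.

**Proposition 1.** Let $\mathcal Y$ be a closed automaton accepting $L$. If there is a surjective $T$-algebra homomorphism $V(\mathcal Y)\to M_L$, then $\operatorname{can}(L)\le|Y|$. If $S=\mathcal H$, such a homomorphism always exists.

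*Proof.* The behaviours of the states generate $V(\mathcal Y)$, so their images generate $M_L$.

If $S=\mathcal H$, then $M_L\subseteq V(\mathcal Y)$ is an inclusion of complete atomic Boolean algebras. For each atom $a$ of $M_L$, choose an atom $s(a)\le a$ of $V(\mathcal Y)$. The map $v\mapsto\bigvee\{a:s(a)\le v\}$ corresponds to taking preimages under $s$, so it is a complete Boolean homomorphism. It fixes $M_L$ pointwise. It is an $\mathcal H$-homomorphism, hence a $T$-homomorphism. ∎

## 4. Tools

Sections 4–7 use the setting of Theorems A–C. We identify subsets with characteristic functions, and Boolean functions act on them pointwise.

### From automata to finite algebras

For $n\ge1$, the $T$-subalgebra generated by $v_1,\dots,v_n\in2^X$ is
$$\{f(v_1,\dots,v_n):f\in C\text{ is }n\text{-ary}\}.$$
So a finite nonempty subset of $2^X$ is a $T$-subalgebra exactly when it is $C$-closed. The structure map of an $n$-element algebra is determined by its $n$-ary operations. Hence the $T$-homomorphisms between such subalgebras are exactly the maps preserving $C$. The same holds for $S$ and $D$.

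The empty set generates at most the constants $\emptyset$ and $X$, so empty generating sets play no role in our lower bounds.

Derivatives $a^{-1}L=\{w:aw\in L\}$ commute with all Boolean functions. For regular $L$, the algebra $M_L$ is therefore the $D$-closure of the finitely many derivatives $w^{-1}L$, and is finite.

**Lemma 2.** The number $\operatorname{cl}(L)$ is the least rank of a finite $V\subseteq2^{\Sigma^*}$ that contains $L$ and is closed under $D$ and under derivatives.

*Proof.* The span of a finite closed automaton for $L$ is such a set, of rank at most $|Y|$.

Conversely, take a generating set of $V$ as the set of states. Give a state $\gamma$ the output $\gamma(\varepsilon)$, and let its $a$-successor be a term over the generators that evaluates to $a^{-1}\gamma$. Choose an initial term that evaluates to $L$. By induction on word length, every term accepts the language to which it evaluates. So this automaton accepts $L$ and has span $V$. This is the construction of [1, Corollary 21]. ∎

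**Lemma 3.** If $V\subseteq2^{\Sigma^*}$ is a $T$-subalgebra of rank at most $n$, there is a set $X$ of words with $1\le|X|\le2^n$ such that restriction to $X$ is injective on the Boolean algebra generated by $V$.

*Proof.* Choose one word for each membership pattern that occurs among the generators. Words with the same pattern are not distinguished by any Boolean combination of the generators. ∎

Restriction commutes with all Boolean functions. So, given a closed automaton $\mathcal Y$ for $L$ with at most $n$ states, we may regard
$$M_L\subseteq V(\mathcal Y)\subseteq2^X,\qquad1\le|X|\le2^n.\tag{1}$$

### Classical facts

Write $f^d(x)=\neg f(\neg x)$ for the dual of $f$. Transporting the output algebra along negation dualises $C$ and $D$ and complements all languages. It leaves $G$ and the conditions of Theorem A unchanged, so we may argue up to duality.

Let $g(x,y,z)=x\wedge(y\vee z)$. Let $\theta_k$ be the $(k+1)$-ary function "at least $k$ arguments equal $1$". The following facts are read off Post's lattice [13]; see the tables in [14] or [15].

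- **(P1)** A clone not containing $p$ is either contained in one of $\mathrm{Aff}$, $\mathrm{Conj}$, $\mathrm{Disj}$, $N_2$, $N_2^d$, or else contains $\wedge,\vee$ and is contained in $\mathrm{Mon}$.
- **(P2)** Every rich clone contains $\operatorname{maj}$, $g$ or $g^d$.
- **(P3)** For $2\le k<\infty$, a clone contained in $N_k$ but not in $N_{k+1}$ contains $\theta_k$.
- **(P4)** There are 11 affine clones, and 6 further clones that contain $p$.

Note that $\wedge$ belongs to none of $\mathrm{Aff}$, $\mathrm{Disj}$, $N_2^d$. Dually, $\vee$ belongs to none of $\mathrm{Aff}$, $\mathrm{Conj}$, $N_2$.

For $k\ge2$, the function $\theta_k$ is a near-unanimity operation, and $\theta_2=\operatorname{maj}$. The Baker–Pixley theorem [16] therefore gives:

- **(BP)** Let $X$ be finite and let $U\subseteq2^X$ be closed under $\theta_k$. If $v\in2^X$ agrees with some member of $U$ on each set of at most $k$ coordinates, then $v\in U$.

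### Rich clones generate cubes quickly

Part 2 of the next lemma uses the familiar encoding of points by an antichain. Compare the VC-dimension bounds for rich clones in [15].

**Lemma 4.** Let $C$ be rich.

1. A $C$-closed set $U\subseteq2^X$ with a least element $\bot$ and a greatest element $\top$ is closed under $\cap$ and $\cup$.
2. If $n\ge4$ and $|X|\le b(n)$, then $\operatorname{rk}2^X\le n$.

*Proof.* (1) For $u,v\in U$,
$$\operatorname{maj}(\bot,u,v)=g(u,v,v)=u\cap v,\qquad\operatorname{maj}(\top,u,v)=g(\top,u,v)=u\cup v.$$
The case of $g^d$ is dual. Now apply (P2).

(2) Assign to the points $x\in X$ distinct sets $A_x\subseteq\{1,\dots,n-2\}$ of size $\lfloor(n-2)/2\rfloor$. Take as generators $\emptyset$, $X$, and the $n-2$ sets $\gamma_i=\{x:i\in A_x\}$. By part 1, their $C$-closure is closed under $\cap$ and $\cup$. It contains every singleton $\{x\}=\bigcap_{i\in A_x}\gamma_i$, and hence equals $2^X$. ∎

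## 5. Good pairs

**Proposition 5.** Condition 4 of Theorem A implies condition 3.

*Proof.* Let $U\subseteq2^X$ be nonempty and $D$-closed. We construct a retraction $\rho\colon2^X\to U$. Every constant of $C$ belongs to $U$, so any map fixing $U$ preserves these constants.

**(a) $C$ is affine.** Fix $u\in U$.

Suppose first that every function of $C$ depends on at most one variable. If $\neg\notin C$, fix $U$ and send everything else to $u$. If $\neg\in C$, then $2^X\setminus U$ splits into pairs $\{v,\neg v\}$. Fix $U$, and send one member of each pair to $u$ and the other to $\neg u$. In both cases $\rho$ preserves $C$.

Otherwise some $f\in C$ depends on its first two variables, and
$$f(f(x,y,x,\dots,x),z,x,\dots,x)=x\oplus y\oplus z.$$
So $U$ is an affine subspace. Let $\pi$ be a linear projection of $2^X$ onto the linear subspace $U\oplus u$, and put $\rho(v)=u\oplus\pi(v\oplus u)$. This maps into $U$ and fixes $U$.

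Any $f\in C$, with set of essential variables $I$, satisfies
$$f(v_1,\dots,v_s)=f(u,\dots,u)\oplus\bigoplus_{i\in I}(v_i\oplus u).$$
Since $f(u,\dots,u)\in U$, we obtain
$$\rho(f(v_1,\dots,v_s))=f(u,\dots,u)\oplus\bigoplus_{i\in I}\pi(v_i\oplus u)=f(\rho v_1,\dots,\rho v_s).$$

**(b) $p\in D$.** The argument is a two-element instance of the theory of discriminator algebras [17]. Call a coordinate $x\in X$ *nonconstant* if the function $u\mapsto u(x)$ is nonconstant on $U$. Call two nonconstant coordinates *equivalent* if their functions are equal or complementary. Let $I$ be a set of representatives of the equivalence classes. Then restriction $U\to2^I$ is injective. We show that it is surjective.

Take distinct $i,j\in I$. The projection of $U$ to $(i,j)$ is nonconstant in each coordinate, and is neither equality nor inequality. It therefore has at least three elements, which can be written $(a,\neg b)$, $(a,b)$, $(\neg a,b)$. Applying $p$ to these, in this order, gives $(\neg a,\neg b)$. So all projections to at most two coordinates of $I$ are full. Also
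$$\operatorname{maj}(x,y,z)=p(x,p(x,y,z),z)$$
belongs to $D$. By (BP), $U$ restricts onto $2^I$.

Restriction is thus a $D$-isomorphism $U\to2^I$. Let $\rho$ be the restriction $2^X\to2^I$ followed by the inverse of this isomorphism. It fixes $U$ and preserves $D\supseteq C$.

**(c) $C$ is a semilattice clone and $\wedge,\vee\in D$.** By duality assume $C\subseteq\mathrm{Disj}$. The set $U$ is a finite lattice of sets, with least element $\bot$. Let $j(x)$ be the least member of $U$ containing $x$, or $\bot$ if no member contains $x$. Put
$$\rho(v)=\bot\cup\bigcup_{x\in v}j(x).\tag{2}$$
This maps into $U$ and preserves binary unions. If $v\in U$, then $x\in j(x)\subseteq v$ for all $x\in v$, so $\rho(v)=v$. ∎

## 6. Bad pairs

### Turning set systems into languages

Let $X$ be finite, with a map $\tau_a\colon X\to X$ for each $a\in\Sigma$. For $w=a_1\cdots a_\ell$ put $\tau_w=\tau_{a_1}\circ\cdots\circ\tau_{a_\ell}$. Suppose that $x_0\in X$ satisfies $X=\{\tau_w(x_0):w\in\Sigma^*\}$. For $P\subseteq X$ define the regular language
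$$L_P=\{w:\tau_w(x_0)\in P\}.$$

**Lemma 6.** Let $U\subseteq2^X$ be the $D$-closure of $\{\tau_w^{-1}(P):w\in\Sigma^*\}$. Then
$$\operatorname{can}(L_P)=\operatorname{rk}U,\qquad\operatorname{cl}(L_P)\le\operatorname{rk}2^X.$$

*Proof.* The map $Q\mapsto L_Q$ takes preimages under the surjection $w\mapsto\tau_w(x_0)$. It is therefore injective and commutes with all Boolean functions. Moreover $w^{-1}L_Q=L_{\tau_w^{-1}(Q)}$. So it maps $U$ isomorphically onto $M_{L_P}$. The image of $2^X$ satisfies the conditions of Lemma 2. ∎

**Lemma 7 (chains).** Let $D\subseteq\mathrm{Mon}$ and $|X|=m\ge2$. There is a language $L$ with $\operatorname{cl}(L)\le\operatorname{rk}2^X$ and $\operatorname{can}(L)\ge m-1$.

*Proof.* Take $X=\{0,\dots,m-1\}$, $x_0=0$ and $P=\{m-1\}$. Let every letter act by $x\mapsto\min(x+1,m-1)$. The preimages of $P$ are the sets $P_j=\{j,\dots,m-1\}$. Since $D$ is monotone, every member of $U$ is upward closed.

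For $1\le j\le m-1$, the set $P_j\in U$ separates $j-1$ from $j$. Pointwise operations cannot separate two points that no generator separates. The only upward closed set separating $j-1$ from $j$ is $P_j$. So every generating set of $U$ contains $P_1,\dots,P_{m-1}$. Apply Lemma 6. ∎

The next family uses permutations to make the derivatives an antichain, an idea used for residual NFAs in [9]. The block structure is chosen so that the derivatives stay maximal after closure under all of $N_2$.

**Lemma 8 (transversals).** Let $t,r\ge2$ and $|X|=tr$. Suppose that either

- (i) $C\subseteq N_t$ and $D\subseteq N_2$; or
- (ii) $C\subseteq\mathrm{Conj}$, and $D$ is contained in $\mathrm{Conj}$ or in $N_2$.

Then there is a language $L$ with $\operatorname{cl}(L)\le\operatorname{rk}2^X$ and $\operatorname{can}(L)\ge r^t$.

*Proof.* Take $X=\mathbb Z_t\times\mathbb Z_r$, divided into the $t$ blocks $\{i\}\times\mathbb Z_r$. One letter acts by $(i,j)\mapsto(i+1,j)$. A second acts by $(0,j)\mapsto(0,j+1)$ and fixes the other blocks pointwise. Any further letters act trivially.

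The maps $\tau_w$ form a permutation group. It permutes the blocks cyclically and contains the rotations of each individual block. So it is transitive on $X$, and any $x_0$ will do. It is also transitive on the $r^t$ *transversals*, the sets with exactly one point in each block. Let $P$ be a transversal. Then $U$ is the $D$-closure of the set of all transversals.

Let $K$ be the family of sets with at most one point in each block. It is closed under $N_2$, because it is defined by forbidding the pattern $(1,1)$ on certain pairs of coordinates. The family $K\cup\{X\}$ is closed under $\mathrm{Conj}$. A member of $K$ that contains a transversal equals that transversal.

Let $\Gamma$ generate $U$ under $C$, and let $Q$ be a transversal. By Lemma 6 it suffices to show that $Q\in\Gamma$.

In case (i), $\Gamma\subseteq U\subseteq K$. Since $|Q|=t$ and $C\subseteq N_t$, the sets that do not contain $Q$ form a $C$-closed family. As $Q\in U$, some generator contains $Q$, and hence equals $Q$.

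In case (ii), $\Gamma\subseteq K\cup\{X\}$. Since $Q\ne\emptyset,X$, the set $Q$ is an intersection of generators, at least one of which differs from $X$. That generator lies in $K$ and contains $Q$, so it equals $Q$. ∎

### Proof of Theorem B

As the pair is bad, $C$ is not affine and $p\notin D$. For the upper bounds, let $\mathcal Y$ be a closed automaton for $L$ with at most $n$ states, and use (1).

**(I)** By duality assume $C\subseteq\mathrm{Conj}$. Then $\wedge\in C$, and badness gives $\vee\notin D$. By (P1), $D$ is contained in $\mathrm{Conj}$ or in $N_2$.

The set $X$ and the complements of singletons generate $2^X$ under intersection, so $\operatorname{rk}2^X\le|X|+1$. Lemma 8(ii) with $r=3$ and $t=\lfloor(n-1)/3\rfloor$ gives the lower bound.

There are $2^n+1$ functions of arity $n$ in $\mathrm{Conj}$. Hence $\operatorname{can}(L)\le|M_L|\le|V(\mathcal Y)|\le2^n+1$.

**(II)** By (P1), $D\subseteq\mathrm{Mon}$. Lemma 7 with $m=b(n)$ and Lemma 4(2) give the lower bound.

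For the upper bound, $M_L\subseteq2^X$ is a lattice of sets. Take its least element, its greatest element, and the sets $j(x)$ defined before (2). By Lemma 4(1), their $C$-closure is closed under unions. By (2), it is all of $M_L$. So $\operatorname{can}(L)\le|X|+2\le2^n+2$.

**(III)** Here $C$ is rich, so $D$ is rich, and $D$ does not contain both $\wedge$ and $\vee$. By (P1) and duality we may assume $D\subseteq N_2$. In particular $k\ge2$.

Suppose $k<\infty$. Lemma 8(i) with $t=k$ and $r=\lfloor b(n)/k\rfloor$, together with Lemma 4(2), gives the lower bound.

For the upper bound, $\theta_k\in C$ by (P3). For each $k$-tuple of coordinates and each pattern that $M_L$ attains on it, choose one member of $M_L$ attaining that pattern. At most $(2|X|)^k\le2^{k(n+1)}$ members are chosen. Their $C$-closure has the same projections as $M_L$ on all sets of at most $k$ coordinates. By (BP) it equals $M_L$.

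Suppose $k=\infty$. Lemma 8(i) with $t=\lfloor b(n)/3\rfloor$ and $r=3$, together with Lemma 4(2), gives the lower bound. The upper bound is $\operatorname{can}(L)\le|M_L|\le2^{|X|}\le2^{2^n}$. ∎

### Proof of Theorem A

$4\Rightarrow3$ is Proposition 5.

$3\Rightarrow1$. Since $\operatorname{can}(L)$ is finite, it suffices to consider finite closed automata $\mathcal Y$ for $L$. Use (1), and restrict a retraction $2^X\to M_L$ to $V(\mathcal Y)$. The restriction is a $T$-homomorphism, and it is surjective because it fixes $M_L$. Apply Proposition 1.

$1\Rightarrow2$. Condition 1 gives $G(n)\le n$.

$2\Rightarrow4$. For every bad pair, Theorem B gives $G(n)\ge2^{\Omega(n)}$. ∎

## 7. Proof of Theorem C

Write $C_n$ and $D_n$ for the sets of $n$-ary members of $C$ and $D$.

For $n\ge2$, take a deterministic automaton on $\{1,\dots,n\}$ whose letters generate all self-maps of this set. Three letters suffice. Let $1$ be the initial state and the only final state, and call the accepted language $W_n$. The unit of $T$ makes this a $T$-automaton.

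The derivatives of $W_n$ are the $n$ state languages. Every membership pattern $A\subseteq\{1,\dots,n\}$ occurs among them, because some word sends $A$ to $1$ and its complement to $2$. Distinct $n$-ary functions of the state languages are therefore distinct languages. Thus
$$\operatorname{opt}(W_n)\le n,\qquad|M_{W_n}|=|D_n|.\tag{3}$$

**Part 1.** If $C\ne D$, choose $n\ge2$ with $|C_n|<|D_n|$. An algebra of languages of rank at most $n$ has at most $|C_n|$ elements. By (3), $\operatorname{can}(W_n)>n\ge\operatorname{opt}(W_n)$.

If $C=D$, every finite automaton is closed, so $\operatorname{opt}=\operatorname{cl}$. Now apply Theorem A, noting that case 4(c) cannot occur when $C=D$. The count is (P4).

**Part 2.** Let $n=\operatorname{opt}(L)$. For $S=\mathcal H$, the algebra $M_L$ is the Boolean algebra generated by the derivatives of $L$. These all lie in the Boolean algebra generated by the $n$ state languages of an optimal automaton. So $M_L$ has at most $2^n$ atoms. It is isomorphic, with respect to all Boolean functions, to the power set of its set of atoms.

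By Lemma 4(2), $\operatorname{can}(L)\le s$ whenever $s\ge4$ and $b(s)\ge2^n$. Since $b(s)=\Theta(2^s/\sqrt s)$, this holds for $s=n+\lceil\frac12\log_2(n+1)\rceil+c$ with a sufficiently large absolute constant $c$.

**Part 3.** If $(C,D)$ is bad, use Theorem B(I) and $\operatorname{opt}\le\operatorname{cl}$.

Suppose it is good, and assume by duality that $\wedge\in C$. Then $\vee\in D$. This is immediate in case 4(c), and in case 4(b) it follows from $x\vee y=p(x,x\wedge y,y)$.

Put $B=\binom n{\lfloor n/2\rfloor}$. Distinct nonempty sets of conjunctions of $\lfloor n/2\rfloor$ variables have distinct disjunctions, so $|D_n|\ge2^B-1$. Since $C\subseteq\mathrm{Conj}$, an algebra of languages of rank $s$ has at most $2^s+1$ elements. By (3), $\operatorname{can}(W_n)\ge B-1$. ∎

## 8. Proof of Theorem D

Now $\Omega=R^{\Sigma^*}$, every automaton is closed, and $M_L$ is the left semimodule spanned by the derivatives of $L$. Lemma 2 holds for subsemimodules, with the same proof. Let $\mu(m)$ be the largest rank of a subsemimodule of $R^m$. We claim that
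$$G(n)\le\mu(n),\qquad\mu(m)\le G(m+2).\tag{4}$$

The span of an automaton with at most $n$ states is a quotient of $R^n$, and $M_L$ is a quotient of its preimage in $R^n$. This proves the first inequality.

For the second, let $U\subseteq R^m$ be spanned by $u_1,\dots,u_s$. Over the letters $a_1,\dots,a_s,b_1,\dots,b_m$, define $L(a_ib_j)=u_i(j)$, and let $L$ vanish on all other words. The series $L$ and the characteristic series of $b_1,\dots,b_m,\varepsilon$ span a semimodule closed under derivatives. So $\operatorname{cl}(L)\le m+2$.

Evaluation at $(b_1,\dots,b_m)$ sends $a_i^{-1}L$ to $u_i$ and every other derivative to $0$. It therefore maps $M_L$ onto $U$, and $\operatorname{can}(L)\ge\operatorname{rk}U$. This proves (4).

**Part 1.** Project a submodule of $R^n$ to its last coordinate. The image is a principal left ideal, and the kernel embeds in $R^{n-1}$. By induction $\mu(n)\le n$. By (4), $\operatorname{can}(L)\le\operatorname{cl}(L)=\operatorname{opt}(L)$.

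**Part 2.** Adjoining an element outside a submodule at least doubles its size. Hence $\mu(n)\le n\log_2|R|$.

Let $I$ be a non-principal left ideal and $J$ the Jacobson radical of $R$. By Nakayama's lemma, the semisimple module $I/JI$ is not cyclic, so it is not a quotient of the semisimple module $R/J$. Hence some simple module has multiplicity $e$ in $I/JI$ and multiplicity $d$ in $R/J$, with $e>d\ge1$.

If the direct power $I^{\oplus m}\subseteq R^m$ has $s$ generators, then $(R/J)^{\oplus s}$ maps onto $(I/JI)^{\oplus m}$. So $sd\ge me$, and $\mu(m)\ge(e/d)m$. Apply (4).

**Part 3.** Clearly $\mu(n)\le|R|^n$.

Let $Z$ be the set of elements of $R$ that have an additive inverse. Then $0\in Z$, and $1\notin Z$ because $R$ is not a ring. Also $x+y\in Z$ if and only if $x,y\in Z$. For $v\in R^m$ put $\sigma(v)=\{j:v(j)\notin Z\}$, so that $\sigma(v+w)=\sigma(v)\cup\sigma(w)$.

For $m\ge2$, let $U$ be spanned by the characteristic vectors $\chi_Q$ of the sets $Q\subseteq\{1,\dots,m\}$ of size $\lfloor m/2\rfloor$. Each $\sigma(r\chi_Q)$ is $Q$ or empty. So for every $u\in U$, the set $\sigma(u)$ is empty or has at least $\lfloor m/2\rfloor$ elements.

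Let $\Gamma$ generate $U$, and write $\chi_Q=\sum_{\gamma\in\Gamma}r_\gamma\gamma$. Some $\sigma(r_\gamma\gamma)$ is a nonempty subset of $Q$, and hence equals $Q$. There are only $|R||\Gamma|$ pairs $(r,\gamma)$, so
$$\mu(m)\ge\frac1{|R|}\binom m{\lfloor m/2\rfloor}.$$
Apply (4). ∎

**Scope.** Theorems A–C concern Boolean outputs and distributive laws induced by output algebras on sets; nominal sets are not treated. The restriction on outputs matters. Theorem D(2) exhibits a linear gap. Over $\mathbb Z_4$, canonical automata are minimal although $2\mathbb Z_4$ is not a retract of $\mathbb Z_4$. In Theorem B(I) we have not determined the base of the exponential.

## References

1. S. Zetzsche, G. van Heerdt, M. Sammartino, A. Silva. Canonical automata via distributive law homomorphisms. MFPS 2021. arXiv:2104.13421.
2. M. A. Arbib, E. G. Manes. Fuzzy machines in a category. *Bull. Austral. Math. Soc.* 13 (1975).
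3. G. van Heerdt, J. Moerman, M. Sammartino, A. Silva. A (co)algebraic theory of succinct automata. 2019. arXiv:1905.05519.
4. S. Zetzsche, A. Silva, M. Sammartino. Generators and bases for monadic closures. CALCO 2023. arXiv:2010.10223.
5. S. Zetzsche. *Canonical Algebraic Generators in Automata Learning.* PhD thesis, 2023. arXiv:2308.04222.
6. R. S. R. Myers, J. Adámek, S. Milius, H. Urbat. Coalgebraic constructions of canonical nondeterministic automata. *Theoret. Comput. Sci.* 604 (2015).
7. J. Vuillemin, N. Gama. Compact normal form for regular languages as xor automata. CIAA 2009.
8. D. Kozen. On parallelism in Turing machines. FOCS 1976. E. Leiss. Succinct representation of regular languages by Boolean automata. *Theoret. Comput. Sci.* 13 (1981).
9. F. Denis, A. Lemay, A. Terlutte. Residual finite state automata. *Fund. Inform.* 51 (2002).
10. S. Berndt, M. Liśkiewicz, M. Lutter, R. Reischuk. Learning residual alternating automata. AAAI 2017.
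11. G. van Heerdt, C. Kupke, J. Rot, A. Silva. Learning weighted automata over principal ideal domains. FoSSaCS 2020. arXiv:1911.04404.
12. Q. Aristote, S. van Gool, D. Petrişan, M. Shirmohammadi. Learning weighted automata over number rings, concretely and categorically. 2025. arXiv:2504.16596.
13. E. L. Post. *The Two-Valued Iterative Systems of Mathematical Logic.* Princeton University Press, 1941.
14. E. Böhler, N. Creignou, S. Reith, H. Vollmer. Playing with Boolean blocks, part I: Post's lattice with applications to complexity theory. *SIGACT News* 34(4) (2003).
15. B. ten Cate. Fitting and learning basis-restricted propositional formulas. 2026. arXiv:2609.08961.
16. K. A. Baker, A. F. Pixley. Polynomial interpolation and the Chinese remainder theorem for algebraic systems. *Math. Z.* 143 (1975).
17. A. F. Pixley. The ternary discriminator function in universal algebra. *Math. Ann.* 191 (1971).
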